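# Non-Abelian frame charges and the Euler class from dark points in time-of-flight images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band nodes of a real Bloch Hamiltonian carry non-Abelian frame charges. Existing interferometric schemes compare these charges two at a time, by steering atoms coherently through the nodes. We show that neither coherence nor contact with the nodes is needed. The intensity of a single Bragg peak vanishes along lines in momentum space, and the order in which a contour crosses these lines fixes the topology. An alternating sum over the dark points of two bands gives the relative charges and the full patch Euler class, for any number of nodes of any order. An ordered product over all bands gives the non-Abelian charge of a loop, including the charge $-1$. Dynamic phases do not enter. We give a test that certifies the outcome from finitely many noisy samples. For analytic models with linear nodes, we prove that the intensities of any probe that couples to the two bands fix the relative charges.

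*Introduction.*— When $\mathcal C_2\mathcal T$ or $\mathcal{PT}$ symmetry makes a Bloch Hamiltonian real, its eigenstates form a frame that rotates around each band node. Rotations belonging to neighbouring gaps do not commute [1]. Whether two nodes can annihilate therefore depends on the route along which they meet, and the obstruction is measured by the patch Euler class [2,3]. Periodic driving extends these effects to the anomalous Floquet gap [4].

Ultracold atoms have been used to measure the Berry flux [5] and the winding [6] of individual nodes. Breach, Slager and Ünal [7] proposed two protocols that compare a pair of linear nodes, and so distinguish Euler class $0$ from $1$. The atoms must pass through both nodes and stay coherent, and dynamic phases must either cancel by symmetry or be calibrated. Those authors place the requirements at the limit of current experiments. Other routes use eigenstate tomography [8], an optical reconstruction of the Euler connection [9], or textures reconstructed after a quench [10,11].

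Zeros of intensities offer a simpler signal. They are familiar from the dark corridor of graphene [12], and the dark wings of a pinch point signal the winding of a single band touching [13]. Huang and Fang [14] relate spectral zeros to the Berry phase using one probe state, and to the $\mathbb Z_2$ monopole charge using two. They obtain Wilson loops when there are more probes than bands. Zeros of overlaps also encode Chern and $\mathbb Z_2$ indices through their phase windings [15].

Here we show that the zeros for one probe determine the relative signs of the node charges, the integer invariant and the non-Abelian charges. Compared with Ref. [7], the measurement covers any number of nodes of any order, and all paths stay a finite distance from them. No phase is measured. All results are derived analytically.

*Frame Charges and Euler Class.*— Let $H(\mathbf k)$ be real, symmetric and smooth, with real eigenstates $|u_m\rangle$ ordered by energy and finitely many nodes in the region of interest. A *patch* $\mathcal D$ is a topological disc on which bands $n$ and $n+1$ are separated from all others, with no node on its boundary. Its Euler class is [2,3]

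$$
\chi[\mathcal D]=\frac1{2\pi}\left[\int_{\mathcal D}\mathrm{Eu}-\oint_{\partial\mathcal D}\mathcal A\right], \tag{1}
$$

where $\mathcal A=\langle u_n|du_{n+1}\rangle$ and $\mathrm{Eu}=d\mathcal A$ away from nodes. The overall sign depends on the orientation chosen for the plane of the two bands. We call $q=2\chi$ the charge enclosed, so that a linear node has $q=\pm1$.

For $N$ bands, the frame rotation along a loop lifts to an element $Q\in\mathrm{Spin}(N)$, the frame charge of the loop [1]. We express it through anticommuting generators $\gamma_m$ with $\gamma_m^2=1$. A node of charge $q$ in gap $n$ has $Q=(\gamma_{n+1}\gamma_n)^q$. For $N=3$ these elements generate the quaternion group.

*Model.*— Fix a real probe state $|e\rangle$, which may depend smoothly on $\mathbf k$, and define

$$
a_m=\langle e|u_m\rangle,\qquad I_m=a_m^2,\qquad W=I_n+I_{n+1}. \tag{2}
$$

In an inversion-symmetric optical lattice, $H(\mathbf k)$ is real in the basis of plane waves centred on an inversion point. We may then take $|e\rangle$ to be the plane wave of momentum $\mathbf k$ in the extended zone. If atoms in band $m$ are suddenly released, $I_m$ is the fraction found in that Bragg peak. Equivalently, it is the population of band $m$ after the lattice is suddenly applied to a plane wave. No tight-binding approximation is involved.

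Along a path that avoids nodes, we continue $|u_m\rangle$ continuously. A *dark point* of band $m$ is a point where $a_m$ changes sign. This notion is gauge invariant, and a simple zero appears as a V-shaped zero of $\sqrt{I_m}$. We use paths with finitely many zeros and none at their ends.

For illustration we take the nearest-neighbour Kagome lattice, as in Ref. [7]:

$$
H=-2J\begin{pmatrix}0&c_3&c_2\\c_3&0&c_1\\c_2&c_1&0\end{pmatrix},\qquad c_l=\cos x_l. \tag{3}
$$

Here $J>0$, $x_l=\mathbf k\cdot\mathbf d_l$, and the bond vectors $\mathbf d_l$ sum to zero. For identical isotropic orbitals, $|e\rangle\propto(1,1,1)$.

*Method 1: Counting Dark Points.*— Call a patch *bright* if $W>0$ throughout it. Go once anticlockwise around its boundary and list the dark points of the two bands in order. Set $\sigma_j=+1$ if the $j$th belongs to band $n$, and $\sigma_j=-1$ if it belongs to band $n+1$. Then

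$$
\chi=\frac14\sum_j(-1)^{j-1}\sigma_j. \tag{4}
$$

In other words, cancel equal neighbours in the list until none remain. The length of what is left is $4|\chi|$. The positions, number and orders of the enclosed nodes need not be known.

Table I gives the lists for the Kagome lattice, derived in Sec. IV of the Supplemental Material (SM). They agree with the charges found by interferometry in Ref. [7]. The same rule also measures the quadratic node.

| Patch around | Pair | Dark bands, in order | $\lvert\chi\rvert$ | $Q$ |
|---|---|---|---|---|
| zone edge from $K$ to $K'$ | 1, 2 | 2 3 2 1 3 1 | 0 | $+1$ |
| chord between two $K$ points | 1, 2 | 2 3 2 3 2 1 3 2 3 1 | 1 | $-1$ |
| $\Gamma$ in a neighbouring zone | 2, 3 | 2 3 2 3 | 1 | $-1$ |

Table I. Dark points on the boundaries of three thin patches. Equation (4) uses only the entries of the chosen pair. The last column follows from Eq. (7).

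*General configurations.*— Brightness is needed only near the nodes. Let $\mathcal D$ be any patch whose nodes lie inside disjoint bright discs $\mathcal D_i\subset\mathcal D$. Join a base point $\mathbf k_0$ to each $\partial\mathcal D_i$ by a path in $\mathcal D$ that avoids nodes. Let $t_i$ be the number of dark points on this path, summed over the two bands. Let $\sigma_{ij}$ be the list on $\partial\mathcal D_i$, starting where the path arrives. Orient the plane by requiring $a_na_{n+1}<0$ at $\mathbf k_0$. Our main result is

$$
q_i=\frac{(-1)^{t_i}}2\sum_j(-1)^{j-1}\sigma_{ij},\qquad \chi[\mathcal D]=\frac12\sum_iq_i. \tag{5}
$$

Equation (4) is the case of a single disc. The proof has four steps. The third is the classical way of reading a winding number from interlacing zeros, which also underlies the sign principle for optical vortices [16].

1. The projector $P$ onto the two bands is smooth on $\mathcal D$, including at the nodes. Since $\mathcal D$ is a disc, the range of $P$ has a smooth, positively oriented orthonormal basis $(f_1,f_2)$. Away from nodes, a positively oriented eigenbasis is

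   $$u_n=\cos\phi\,f_1+\sin\phi\,f_2,\qquad u_{n+1}=-\sin\phi\,f_1+\cos\phi\,f_2,$$

   with $\phi$ defined modulo $\pi$. Hence $\mathcal A=\langle f_1|df_2\rangle-d\phi$. The first term cancels in Eq. (1) by Stokes' theorem, leaving $\chi=\Delta\phi/2\pi$, where $\Delta\phi$ is the change around the boundary. As $d\phi$ is closed away from nodes, $\chi[\mathcal D]=\sum_i\chi[\mathcal D_i]$.

2. Step 1 holds on each $\mathcal D_i$ for any smooth basis of the same orientation. On a bright disc we may choose $f_1=P|e\rangle/\sqrt W$. Then

   $$a_n=\sqrt W\cos\phi,\qquad a_{n+1}=-\sqrt W\sin\phi. \tag{6}$$

   The probe thus provides a reference direction for the frame across the whole disc.

3. By Eq. (6), band $n$ is dark when $\phi$ crosses an odd multiple of $\pi/2$, and band $n+1$ when it crosses a multiple of $\pi$. Let $\rho_j$ be the sign of $\sin2\phi$ just before the $j$th dark point. If $\rho_j=+1$, then $\phi\in(0,\pi/2)$ modulo $\pi$, so the crossing is upward for band $n$ and downward for band $n+1$. If $\rho_j=-1$, these directions are reversed. The direction is therefore $\rho_j\sigma_j$. Every crossing flips $\rho$, and $\phi$ returns to itself modulo $\pi$. Thus $\Delta\phi=\frac\pi2\rho_1\sum_j(-1)^{j-1}\sigma_j$.

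4. Equation (6) gives $\rho_1=-\operatorname{sgn}(a_na_{n+1})$ at the start of the circuit. Continuing the eigenstates from $\mathbf k_0$ preserves their orientation. The product $a_na_{n+1}$ starts negative and acquires a factor $-1$ for each dark point on the way. Hence $\rho_1=(-1)^{t_i}$, which proves Eq. (5).

For a linear node with one dark point per band on its circle, Eq. (5) reads $q=(-1)^t\sigma_1$. The charge is set by which band goes dark first, and it is reversed by every dark point on the approach.

Braiding is then directly visible. Suppose that two approach paths together enclose one linear node of an adjacent gap. Exactly one of $u_n,u_{n+1}$ changes sign around this loop. The two values of $t$ therefore have opposite parity, and the paths give opposite charges.

Steps 1–4 use only real eigenvectors and a smooth projector. They apply equally to a Floquet operator with $U^T=U$, including the pair of bands on either side of the anomalous gap.

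A node fails to be bright only if the probe is orthogonal to both degenerate states. For linear nodes, even this loses no information. *If $H$ and $|e\rangle$ are analytic, all nodes in the patch are linear, and $W\not\equiv0$, then $I_n$ and $I_{n+1}$ on the patch determine all relative charges* (SM, Sec. I). Both bands are needed. Among smooth Hamiltonians on a patch, all energies together with the complete eigenvector of one band do not determine the relative charge (SM, Sec. I).

*Method 2: Ordered Products.*— Recording more bands gives the non-Abelian charge itself. Consider $N$ bands separated from all others over a disc $\mathcal U$, with just one twofold degeneracy at each node. Assume that no two bands are dark together. Precisely:

- away from nodes, at most one amplitude vanishes at any point;
- at each node, its own pair has $W>0$ and the other amplitudes are nonzero.

Fix the signs of the eigenstates at the base point by $(-1)^ma_m>0$. If a loop in $\mathcal U$ meets dark points of bands $m_1,\dots,m_r$ in that order, its frame charge is

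$$
Q=\gamma_{m_r}\cdots\gamma_{m_2}\gamma_{m_1}. \tag{7}
$$

The proof is in SM, Sec. II. The parity of the number of dark points in each band gives only the Berry phases. Their order supplies the sign of $Q$, to which Berry phases are blind.

For a generic probe the assumption fails only at isolated points. These can be cut out of $\mathcal U$ without losing any class of loops.

*Imperfect data.*— A measurement cannot establish that an intensity is exactly zero, but this is not required. A valley of $\sqrt{I_m}$ that is too sharp for a smooth function of one sign must contain a sign change. In SM, Sec. III, we turn this into a test that uses upper bounds on the first two derivatives of $a_m$. If each sample of $\sqrt{I_m}$ has error at most $\epsilon$, the test either returns a list giving the correct charges or is inconclusive. For simple, separated zeros it succeeds below explicit thresholds on $\epsilon$ and the sample spacing.

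Take $M$ samples with $N_{\rm at}$ independent atoms each. With probability at least $1-p_f$, all of them have error at most

$$
\epsilon=\epsilon_0+\Lambda_1\,\delta k+\sqrt{\frac{\ln(2M/p_f)}{N_{\rm at}}}. \tag{8}
$$

Here $\epsilon_0$ is the rms error in preparing the Bloch state up to a phase, $\delta k$ is the rms momentum error, and $\Lambda_1$ bounds the slope of $|a_m|$. The duration of the sequence does not appear. In an interferometer, by contrast, the same momentum spread generally causes a phase spread that grows as the motion is made more adiabatic.

*Discussion.*— Equations (5) and (7) reduce the measurement of frame charges to locating and ordering intensity minima. They need no spin labels, reference loops or control of dynamic phases. They are also unchanged by a smooth positive factor in the intensities, such as a Wannier envelope, and Method 1 uses only two bands however many the lattice has.

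The price is a scan along the contours, whereas Ref. [7] can compare two nodes with a few settings. A cloud that fills one band provides the whole scan in a single image. As for any use of Eq. (1), the pair of bands must be known to be isolated on the patch. Equation (7) concerns loops in a disc, so it does not replace quench methods for non-contractible loops [11].

The derivations apply to any band-resolved signal of the form (2). This includes photoemission, neutron scattering and far-field emission whenever the probe state is real.

# Supplemental Material

## I. Details for Method 1: What the Intensities Determine

### Linear nodes need not be bright

Consider two analytic systems $(H,e)$ and $(H',e')$ on a common patch, both with only linear nodes. Suppose they have the same $I_n$ and $I_{n+1}$, with $W\not\equiv0$. We show that they have the same nodes, and the same charges up to one overall sign.

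Once an orientation is fixed, $a_na_{n+1}$ is single-valued and analytic away from the nodes. Its square is the same in both systems. The patch with both sets of nodes removed is connected, so the two products agree up to a constant sign. We remove this sign by reversing one orientation if necessary. Then

$$
(a_n+ia_{n+1})^2=I_n-I_{n+1}+2i\,a_na_{n+1}
$$

is the same in both systems.

Near any point choose an analytic, positively oriented orthonormal basis $(f_1,f_2)$ of the pair. With $H_{ab}=\langle f_a|H|f_b\rangle$, set

$$
\zeta=\langle f_1|e\rangle+i\langle f_2|e\rangle,\qquad h=H_{22}-H_{11}-2iH_{12}.
$$

Both functions are analytic in $(k_1,k_2)$. In the notation of step 1,

$$
h=(E_{n+1}-E_n)e^{2i\phi},\qquad a_n+ia_{n+1}=\zeta e^{-i\phi}.
$$

The charge of a node is therefore the winding number of $h$. Equating $(a_n+ia_{n+1})^4=\zeta^4\bar h/h$ for the two systems gives

$$
\zeta^4\,\bar h\,h'=\zeta'^4\,h\,\bar h'. \tag{S1}
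$$

Expand about a node of $H$. Convergent power series in $(k_1,k_2)$ with complex coefficients have unique factorisation. Because the node is linear, $h$ and $\bar h$ have independent linear parts, so they are primes and neither divides the other. Each of $h'$ and $\bar h'$ is a prime or a unit. Neither $\zeta$ nor $\zeta'$ is the zero series, since $W\not\equiv0$.

Let $\nu$ denote the multiplicity of the prime $h$. Equation (S1) implies

$$
\nu(h')-\nu(\bar h')\equiv1\pmod4.
$$

Both multiplicities are $0$ or $1$, so $\nu(h')=1$. Hence $h'$ equals $h$ times a nonvanishing function, and $H'$ has a node of the same charge at the same point. Exchanging the two systems completes the proof.

Linearity cannot be dropped. With $z=k_1+ik_2$, the two-band systems

$$
(h,\zeta)=\big(z^2(z-1),\,z\big),\qquad (h',\zeta')=\big(\bar z^2(z-1),\,\bar z\big)
$$

have identical intensities, but charges $(2,1)$ and $(-2,1)$. Nodes of higher order thus need a condition such as brightness.

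### One band is not enough

Let a strip cross the patch and separate two nodes. Suppose that bands $n$, $n+1$ and a third band $m$ are nondegenerate on the strip. Let $O(\mathbf k)$ rotate the plane of $u_{n+1}$ and $u_m$ by an angle that rises smoothly from $0$ to $\pi$ across the strip and is constant near both edges.

Near the edges $O$ commutes with $H$. Replacing $H$ by $OHO^T$ on the strip therefore gives a smooth real Hamiltonian on the patch. All energies, the vector $u_n$, and the full Hamiltonian near both nodes are unchanged. However, continuing $u_{n+1}$ across the strip now gives the opposite vector. This reverses the orientation at the second node, and hence the relative charge. The same construction works with $n$ and $n+1$ exchanged.

## II. Details for Method 2: Ordered Products

### Conventions

Choose a smooth orthonormal basis of the $N$-band subspace over $\mathcal U$. Let the columns of $R(s)$ be the eigenstates in this basis, continued along the loop. The path $S(s)=R(0)^TR(s)$ starts at the identity and ends at a diagonal matrix. Lift it to $g(s)\in\mathrm{Spin}(N)$, with $g(0)=1$ and $g\gamma_bg^{-1}=\sum_a\gamma_aS_{ab}$. The endpoint of the lift is $Q$.

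The charge is invariant under deformations of the loop that avoid nodes and fix the base point. It is also independent of the basis, because a change of basis over a disc can be contracted to a constant. If loop $\alpha$ is followed by loop $\beta$, the second part of the path is $S_\beta(s)S_\alpha(\mathrm{end})$, so the total charge is $Q_\beta Q_\alpha$.

Write $V$ for the right-hand side of Eq. (7). It obeys the same composition rule. It therefore suffices to show that $V$ is invariant under deformations, and that $V=Q$ on a set of generating loops.

### Invariance of the product

Let $\mu$ be the second smallest of $|a_1|,\dots,|a_N|$. By assumption $\mu>0$ away from nodes. Define

$$
y_m=\max\{-1,\min\{1,a_m/\mu\}\}.
$$

At most one coordinate of $y$ differs from $\pm1$, so $y$ moves continuously on the edges of the cube $[-1,1]^N$. A dark point of band $m$ is a passage through the midpoint of an edge in direction $m$.

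Deforming the loop deforms this path on the edge graph with fixed endpoints. Homotopic paths on a graph differ only by backtracking. Backtracking inserts or removes $\gamma_m\gamma_m=1$, so $V$ is unchanged. This also defines $V$ for paths with infinitely many zeros, since the path of the amplitudes can be replaced by a nearby polygon.

### Generating loops

Every loop is homotopic to a product of elementary loops and their inverses. An elementary loop runs from $\mathbf k_0$ to a small circle around one node, goes around the circle, and returns along the same path. Let the node lie in gap $n$, let $t$ count the dark points of bands $n,n+1$ on the outward path, and put

$$
q_0=\tfrac12\sum_j(-1)^{j-1}\sigma_j
$$

on the circle.

In $Q$, the outward and return legs cancel, leaving the charge of the circle in the transported frame. On the small disc, use the basis formed by $f_1,f_2$ and the other eigenstates. The frame then rotates in the $(n,n+1)$ plane by $\Delta\phi=\pi q$. Our sign convention gives $a_na_{n+1}<0$ at $\mathbf k_0$, so steps 2–4 give $q=(-1)^tq_0$. Therefore

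$$
Q=\exp\!\left(\tfrac{\pi q}2\gamma_{n+1}\gamma_n\right)=(\gamma_{n+1}\gamma_n)^{(-1)^tq_0}.
$$

For $V$, only bands $n$ and $n+1$ can be dark on a small enough circle. Cancelling equal neighbours leaves an alternating list of length $2|q_0|$, which starts with $n$ if $q_0>0$ and with $n+1$ if $q_0<0$. Its product is $(\gamma_{n+1}\gamma_n)^{q_0}$. The two legs conjugate this by one $\gamma_m$ for each dark point on the outward path. Such a conjugation inverts $\gamma_{n+1}\gamma_n$ if $m\in\{n,n+1\}$, and otherwise fixes it. Hence $V=Q$, which proves Eq. (7).

### Generic probes

Consider a model with finitely many bands and a constant probe. The conditions at the nodes exclude only finitely many proper subspaces of probes. Away from nodes, the map $e\mapsto(a_m,a_{m'})$ is onto $\mathbb R^2$. By parametric transversality, common zeros of two amplitudes are isolated for almost every $e$. They cannot accumulate at a node, because the conditions there persist nearby, so they are finite in number.

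Remove thin disjoint slits joining these points to the boundary and avoiding the nodes. What remains is a disc with the same nodes and the same classes of loops, on which Eq. (7) holds.

## III. Finite and Noisy Data

### The test

Let $s$ be arclength on a smooth path, with $|a'|\le\Lambda_1$ and $|a''|\le\Lambda_2$ for each recorded band. Sample at spacing $\delta s$. Let $b_j$ be the square root of the measured intensity, and assume $\big|b_j-|a(s_j)|\big|\le\epsilon$.

If $a$ vanishes between neighbouring samples, then $|a(s_j)|+|a(s_{j+1})|\le\Lambda_1\delta s$. A zero on that step is therefore excluded by

$$
b_j+b_{j+1}>\Lambda_1\delta s+2\epsilon. \tag{S2}
$$

Next take three samples $s_-<s_0<s_+$, with $\ell=s_+-s_-$. The function $a$ differs from its linear interpolant by at most $\Lambda_2\ell^2/8$. Unless $a(s_-)$ and $a(s_+)$ have opposite signs, it follows that $|a(s_0)|\ge\min|a(s_\pm)|-\Lambda_2\ell^2/8$. An odd number of dark points on this arc is therefore guaranteed by

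$$
b_0+2\epsilon+\Lambda_2\ell^2/8<\min(b_-,b_+). \tag{S3}
$$

Accept the data if the path can be divided into arcs with the following property. On each arc, every recorded band satisfies (S2) at every step, except at most one band, which satisfies (S3). Write down the exceptional band once for each such arc.

The true list differs from this one only by pairs of equal neighbours, which affect neither Eq. (5) nor Eq. (7). An accepted result is thus correct, whether or not the zeros are simple.

Brightness can be certified too. For a constant unit probe, $\sqrt W=\|Pe\|$ has slope at most $\Lambda_P=\sup\|\partial P\|$. A circular disc of radius $r$ is bright if $\sqrt W>r\Lambda_P$ on its boundary. The constant $\Lambda_P$ is finite even at the nodes, since $P$ is smooth there.

### When the test succeeds

Suppose there are $\lambda,\kappa>0$ with $2\Lambda_2\lambda\le\kappa^2$ such that:

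- $|a_m'|\ge\kappa$ wherever $|a_m|\le\lambda$;
- at most one recorded amplitude has modulus $\le\lambda$ at any point, and none does at the ends.

By compactness, such constants exist whenever the zeros are simple and distinct. We claim that the test succeeds if

$$
\epsilon\le\lambda/16,\qquad \delta s\le\lambda/(8\Lambda_1). \tag{S4}
$$

On each component of $\{|a|\le\lambda\}$, the amplitude is monotone and has exactly one zero. Let $s_\pm$ be the first samples on either side of this zero with $|a|\ge\lambda/2$. Then $|a(s_\pm)|\le5\lambda/8$, so $\ell\le5\lambda/(4\kappa)$ and $\Lambda_2\ell^2/8\le25\lambda/256$.

Take $s_0$ to be the sample nearest the zero, where $|a|\le\lambda/16$. The left side of (S3) is then at most $89\lambda/256$, and the right side is at least $112\lambda/256$.

On every other step both samples have $|a|\ge\lambda/2$. The left side of (S2) is then at least $7\lambda/8$, and the right side is at most $\lambda/4$. Finally, the arcs belonging to different bands are disjoint by the second assumption. This proves the claim.

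### The error budget

Take a normalised probe and a sample aimed at $\mathbf k$. Suppose an atom has momentum $\mathbf k'$, and its state lies at distance $\eta$ from $u_m(\mathbf k')$ up to a phase. Its probe amplitude differs in modulus from $|a_m(\mathbf k)|$ by at most $\eta+\Lambda_1|\mathbf k'-\mathbf k|$, where $\Lambda_1$ is taken to bound the slope over the whole cloud. Averaging with Minkowski's inequality, the detection probability $p$ obeys

$$
\big|\sqrt p-|a_m(\mathbf k)|\big|\le\epsilon_0+\Lambda_1\delta k.
$$

Nonadiabatic admixtures, lattice drifts and weak symmetry breaking all enter through $\epsilon_0$, the rms value of $\eta$.

Let $\hat p$ be the observed fraction. Chernoff's bound, together with $D(p'\|p)\ge(\sqrt{p'}-\sqrt p)^2$ for the binary relative entropy, gives

$$
\Pr\big(|\sqrt{\hat p}-\sqrt p|\ge x\big)\le2e^{-N_{\rm at}x^2}.
$$

A union bound over the $M$ samples yields Eq. (8).

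If $\epsilon_0+\Lambda_1\delta k\le\lambda/32$, a path of length $L$ therefore needs at most $\lceil8\Lambda_1L/\lambda\rceil+1$ samples per band, each with $O(\lambda^{-2}\ln(2M/p_f))$ atoms.

## IV. Results for the Kagome Lattice

### Dark lines

Write $H=-2JT$ and $e=(1,1,1)^T$. Since $\sum_lx_l=0$, the vector $(\sin x_1,\sin x_2,\sin x_3)$ has $T$-eigenvalue $-1$. This is the flat band, $m=3$.

Direct evaluation gives

$$
\det(e,Te,T^2e)=\pm2(c_1-c_2)(c_2-c_3)(c_3-c_1).
$$

In the eigenbasis, the same determinant is $\pm a_1a_2a_3$ times the Vandermonde determinant of the eigenvalues. For $\{i,j,l\}=\{1,2,3\}$,

$$
c_i-c_j=2\sin\frac{x_l}2\,\sin\frac{x_i-x_j}2.
$$

The dark lines are therefore $x_l\in2\pi\mathbb Z$ and $x_i-x_j\in2\pi\mathbb Z$. Away from nodes and line intersections, exactly one amplitude vanishes on each line, and its zero is simple.

When $c_i=c_j$, the difference of the basis vectors on sublattices $i$ and $j$ is an eigenvector of $T$ with eigenvalue $-c_l$. It is orthogonal to $e$, so it is the dark state. On $x_l\in2\pi\mathbb Z$ it belongs to band 3. On $x_i-x_j\in2\pi\mathbb Z$ the other eigenvalues are $-1$ and $1+c_l$. There the dark band is 2 for $c_l>-1/2$, and 1 for $c_l<-1/2$.

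At each corner of the first zone, a radial dark line thus changes from band 2 inside to band 1 outside. The flat-band state at a corner is proportional to a permutation of $(1,1,-1)$. Hence $a_3\ne0$ and $I_1+I_2>0$ there.

### The three patches

*Zone edge.* The segment $x=\frac\pi3(1+\tau,\,1-2\tau,\,-2+\tau)$, with $0\le\tau\le1$, joins $K$ to $K'$. Its interior meets only the line $x_2=0$. The boundary of a thin neighbourhood reads $2,3,2$ on the side facing $\Gamma$, and $1,3,1$ on the other side.

*Chord.* The segment $x=(\frac\pi3,\,\frac\pi3-\pi\tau,\,-\frac{2\pi}3+\pi\tau)$ joins two equivalent corners. Its interior meets $x_2=0$, $x_2=x_3$ and $x_3=0$, at $\tau=\frac13,\frac12,\frac23$. The dark bands there are $3,2,3$. The boundary reads $2,3,2,3,2$ on one side, and $1,3,2,3,1$ on the other.

*Quadratic node.* At $x=(\pi,0,-\pi)$ the lowest state is proportional to $(1,-1,1)$, so $a_1\ne0$ and $I_2+I_3>0$. Exactly two dark lines pass through this point: $x_2=0$ for band 3, and $x_1-x_3=2\pi$ for band 2. A small circle reads $2,3,2,3$.

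The hypotheses of both methods hold on all three patches, and Eqs. (4) and (7) give Table I.

The last case shows why brightness should be checked. At $x=0$ the probe is itself the lowest state, so $I_2+I_3=0$. A small circle there meets twelve alternating dark points, and Eq. (4) does not apply. The neighbouring Bragg peak, recorded in the same image, is bright and gives the correct value $|\chi|=1$.
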